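\documentclass[letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Ao}{\mathring{\mathbb{A}}^1}

\begin{document}

\title{The big projective as nearby cycles, without Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Campbell's theorem that the unipotent nearby cycles of a degenerating family of Whittaker sheaves on the flag variety is the big projective $\mathscr{D}$-module. The proof uses neither the structure theory of Verma modules nor the cleanness of the Whittaker sheaf. It consists of one integration over a root subgroup, restriction to the big cell, and a dimension shift. The same argument applies when the character degenerates only partially.
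\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected reductive group over an algebraically closed field $k$ of characteristic zero, $T \subset B$ are a maximal torus and a Borel subgroup, and $N$ is the unipotent radical of $B$. The Weyl group is $W$, with longest element $w_0$. The flag variety $X = G/B$ is the union of the cells $C_w = NwB/B$.

The $N$-equivariant holonomic $\mathscr{D}$-modules on $X$ form an abelian category $\mathscr{D}(X)^N$, a geometric model of the principal block of category $\mathscr{O}$. Its simple objects are the IC sheaves $\mathscr{L}_w$ of the Schubert varieties $\overline{C_w}$. The \emph{big projective} $\mathscr{P}_e$ is the unique indecomposable projective object, up to isomorphism, with a nonzero map to $\mathscr{L}_e$.

One can obtain $\mathscr{P}_e$ by averaging a Whittaker sheaf (Lemma 4.4.11 of \cite{BY}, Proposition 14.3.1 of \cite{FG}). Campbell \cite{C1} showed that it also arises by degenerating one, that is, by applying the geometric Jacquet functor of \cite{ENV}. For later work on this functor see \cite{C2} and \cite{CY}. The proof in \cite{C1} is the only proof of this theorem that we know of in the literature.

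That proof computes $\Ext$ from the nearby cycles to each simple object. For $\mathscr{L}_w$ with $w \neq e$, it shows that the direct image to a partial flag variety vanishes, using cleanness, equivariance and base change. For $\mathscr{L}_e$, it passes to the big cell by quoting a theorem on Verma modules: the dual Verma module attached to $w_0$ has $\mathscr{L}_e$ as a quotient and contains it exactly once. A geometric treatment of that theorem, by induction on the Weyl group, is in Section 2.1 of \cite{BBM}.

We keep Campbell's plan of testing against partial flag varieties and the big cell, and show that both auxiliary results can be dropped. The direct image vanishes because a single differential operator in one variable is invertible. The theorem on Verma modules is unnecessary for a formal reason. Once only one simple object has nonzero $\Ext$ groups, the top nonvanishing degree can be read off from \emph{any} object with nonzero $\Ext$ groups, whatever its composition series. This is the mechanism behind the classical fact that a finite module of finite projective dimension over an Artinian local ring is free \cite{AB}; our contribution is to use it here. Since nothing has to be known about standard objects, the proof extends to degenerate Whittaker categories (Remark \ref{singular}).

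\emph{Notations and conventions.} We write $\mathscr{D}(Y)$ for the category of holonomic left $\mathscr{D}$-modules on a smooth variety $Y$, and use its standard formalism (see \cite{HTT}). Direct images are derived. $\Ext$ groups are taken in the derived category of $\mathscr{D}$-modules, with no equivariance imposed, and for two given holonomic modules they vanish in large degrees. For $p$ smooth of relative dimension $r$, the functor $p^{\Delta} = p^![-r]$ is the usual pullback of modules with connection. For a regular function $g$ on $Y$, let $e^g$ be $\mathcal{O}_Y$ with the connection $d + dg$. We put $\Ao = \mathbb{A}^1 \setminus \{0\}$, with coordinate $t$, and use the same letter for a morphism and for its product with $\Ao$.

\section{The Whittaker sheaf}

Let $\psi : N \to \mathbb{G}_a$ be a character which is nontrivial on each simple root subgroup $N_\beta$, and let $\gamma : \mathbb{G}_m \to T$ be dominant and regular. Put
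\[ f(n,t) = \psi\bigl(\gamma(t)\, n\, \gamma(t)^{-1}\bigr). \]
This function is additive in $n$. On a simple root subgroup $N_\beta$ with coordinate $y$ it equals $c_\beta t^{\langle \beta,\gamma \rangle} y$ with $c_\beta \in k^\times$, and it vanishes on the other root subgroups. Hence $f$ is regular on $N \times \mathbb{A}^1$ and $f(n,0) = 0$.

Let $j : N \to X$ be the affine open embedding $n \mapsto nw_0B$.

\begin{definition}
The \emph{Whittaker family} is $\mathscr{W}(\psi,\gamma) := j_*e^f \in \mathscr{D}(X \times \Ao)$.
\end{definition}

In \cite{C1} the same formula defines a family over $\mathbb{A}^1$, which is restricted to $\Ao$ before taking nearby cycles. We abbreviate $\mathscr{W} = \mathscr{W}(\psi,\gamma)$.

For a simple root $\alpha$, let $P_\alpha = B \sqcup Bs_\alpha B$ and let $\pi_\alpha : X \to G/P_\alpha$ be the projection, a $\mathbb{P}^1$-bundle.

\begin{lemma}
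\label{vanish}
For every simple root $\alpha$ we have $\pi_{\alpha *}\mathscr{W} = 0$.
\end{lemma}

\begin{proof}
The root $\beta = -w_0\alpha$ is simple, and $N_\beta$ fixes the point $w_0P_\alpha$. Multiplication identifies $N$ with $N' \times N_\beta$, where $N'$ is the product of the other positive root subgroups. So $\pi_\alpha \circ j$ factors through the projection $q : N \to N'$, and it is enough to show that $q_*e^f = 0$. If $R$ is the ring of functions on $N' \times \Ao$, then $q_*e^f$ is computed by the two-term complex
\[ \partial_y + c_\beta t^{\langle \beta,\gamma \rangle} : R[y] \longrightarrow R[y]. \]
This map is bijective, because $c_\beta t^{\langle \beta,\gamma \rangle}$ is a unit of $R$ and $\partial_y$ is $R$-linear and locally nilpotent.
\end{proof}

\section{Nearby cycles}

Let $\Psi : \mathscr{D}(Y \times \Ao) \to \mathscr{D}(Y)$ be the functor of unipotent nearby cycles, as constructed in \cite{B}. We use the following standard properties.
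\begin{enumerate}
\item $\Psi$ is exact, and $\Psi(\mathcal{O}_{Y \times \Ao}) \cong \mathcal{O}_Y$.
\item $\Psi$ commutes with $p^{\Delta}$ for $p$ smooth, and with each $H^ip_*$ for $p$ proper.
\item If $g$ is regular on $Y \times \mathbb{A}^1$ and $g_0 = g|_{t=0}$, then $\Psi(e^g \otimes \mathscr{F}) \cong e^{g_0} \otimes \Psi(\mathscr{F})$.
\end{enumerate}
Property 3 holds because tensoring with $e^g$ commutes with the $!$- and $*$-extensions across $t = 0$ from which $\Psi$ is built.

Let $a,p : N \times X \to X$ be the action and the projection. Since $N$ is connected, $\mathscr{D}(X)^N$ is the full subcategory of $\mathscr{D}(X)$ on the objects with $a^{\Delta}\mathscr{F} \cong p^{\Delta}\mathscr{F}$, and it is closed under subquotients. Now
\[ a^{\Delta}\mathscr{W} \cong e^f \otimes p^{\Delta}\mathscr{W}, \]
since both sides are $*$-extended from $N \times C_{w_0} \times \Ao$, where the isomorphism expresses the additivity of $f$. Applying properties 2 and 3 gives $a^{\Delta}\Psi(\mathscr{W}) \cong p^{\Delta}\Psi(\mathscr{W})$. Thus $\Psi(\mathscr{W})$ lies in $\mathscr{D}(X)^N$.

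\section{The theorem}

\begin{theorem}[Campbell \cite{C1}]
\label{main}
The $\mathscr{D}$-module $\Psi(\mathscr{W}(\psi,\gamma))$ is isomorphic to $\mathscr{P}_e$.
\end{theorem}

\begin{remark}
By the theorem, the multiplicity of $\mathscr{L}_e$ in the dual Verma module $j_*\mathcal{O}_N$ is the dimension of $\Hom(\Psi(\mathscr{W}),j_*\mathcal{O}_N)$, which is $1$ by (\ref{cell}) below. So the multiplicity statement used in \cite{C1} is here a consequence of the proof.
\end{remark}

\begin{example}
For $G = \SL_2$ there is an evident exact sequence $0 \to \mathscr{L}_{w_0} \to j_*\mathcal{O}_N \to \mathscr{L}_e \to 0$, and the theorem follows at once from (\ref{simple}) and (\ref{cell}) below. The last two paragraphs of the proof show that no analogue of this sequence is needed in higher rank.
\end{example}

\begin{proof}[Proof of the theorem]
Put $\mathscr{Q} = \Psi(\mathscr{W})$ and $E^i = \Ext^i(\mathscr{Q},-)$, viewed as functors on $\mathscr{D}(X)^N$.

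Let $w \neq e$, and choose a simple root $\alpha$ with $ws_\alpha < w$. Then $\overline{C_w}$ is a union of fibers of $\pi_\alpha$, so $\mathscr{L}_w = \pi_\alpha^{\Delta}\mathscr{F}$, where $\mathscr{F}$ is the IC sheaf of $\pi_\alpha(\overline{C_w})$. Lemma \ref{vanish} and property 2 give $\pi_{\alpha *}\mathscr{Q} = 0$. By adjunction,
\begin{equation}
\label{simple}
E^i(\mathscr{L}_w) = \Ext^{i-1}(\pi_{\alpha *}\mathscr{Q},\mathscr{F}) = 0 \qquad \text{for all } i \text{ and all } w \neq e.
\end{equation}
Properties 1--3 give $j^{\Delta}\mathscr{Q} \cong \Psi(e^f) \cong \mathcal{O}_N$. As $N$ is an affine space, adjunction yields
\begin{equation}
\label{cell}
E^{\bullet}(j_*\mathcal{O}_N) = H^{\bullet}_{\mathrm{dR}}(N) = k, \quad \text{placed in degree } 0.
\end{equation}

By (\ref{cell}) there are objects $\mathscr{M}$ with $E^{\bullet}(\mathscr{M}) = k$ in degree $0$. Take one of least length, and an exact sequence $0 \to \mathscr{M}' \to \mathscr{M} \to \mathscr{L}_w \to 0$. Then $w = e$, since otherwise (\ref{simple}) would make $\mathscr{M}'$ a shorter such object.

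Let $d$ be the largest degree in which $E^d$ is nonzero on some simple object. It exists because $E^0(\mathscr{M}) \neq 0$, and by (\ref{simple}) the simple object is $\mathscr{L}_e$. By induction on length, $E^{d+1}$ vanishes identically. Therefore
\[ E^d(\mathscr{M}) \longrightarrow E^d(\mathscr{L}_e) \neq 0 \]
is surjective, which forces $d = 0$ and $\Hom(\mathscr{Q},\mathscr{L}_e) = k$. Thus $E^1 = 0$, so $\mathscr{Q}$ is projective. It is indecomposable because $\sum_w \dim \Hom(\mathscr{Q},\mathscr{L}_w) = 1$. Hence $\mathscr{Q} \cong \mathscr{P}_e$.
\end{proof}

\begin{remark}
\label{singular}
Suppose that $\gamma$ is dominant but not necessarily regular. Let $I$ be the set of simple roots orthogonal to $\gamma$, let $W_I$ be the stabilizer of $\gamma$ in $W$, and let $w_I$ be its longest element. The character $\psi_0 = f(-,0)$ is nontrivial on $N_\beta$ exactly when $\beta \in I$, and the argument of Section 3 shows that $\Psi(\mathscr{W})$ is $(N,e^{\psi_0})$-equivariant. A cell $C_w$ carries an $(N,e^{\psi_0})$-equivariant connection of rank one exactly when $\psi_0$ is trivial on $N \cap wNw^{-1}$, that is, when $w$ is longest in $W_Iw$. The IC extensions $\mathscr{L}_w^I$ of these connections are the simple equivariant objects. We claim that \emph{$\Psi(\mathscr{W})$ is the projective cover of $\mathscr{L}^I_{w_I}$ in this category.}

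Indeed, if such a $w$ differs from $w_I$, then $w^{-1}\gamma$ is not dominant, so $\langle w\alpha,\gamma \rangle < 0$ for some simple root $\alpha$. Then $ws_\alpha < w$, and $\psi_0$ is trivial on $(N \cap wNw^{-1})N_{-w\alpha}$, which is the stabilizer of $wP_\alpha$ in $N$. So the connection on $C_w$ descends to $\pi_\alpha(C_w)$, and $\mathscr{L}_w^I$ is pulled back from $G/P_\alpha$. Lemma \ref{vanish} holds for any $\gamma$, so we get (\ref{simple}) for these $w$. Equation (\ref{cell}) holds with $e^{\psi_0}$ in place of $\mathcal{O}_N$, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AB}
Auslander, M. and Buchsbaum, D.: Homological dimension in local rings, Trans. Amer. Math. Soc. \textbf{85}, 390--405 (1957)

\bibitem{B}
Beilinson, A.: How to glue perverse sheaves, in K-theory, arithmetic and geometry, Lect. Notes Math. \textbf{1289}, 42--51. Springer, Berlin (1987)

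\bibitem{BBM}
Beilinson, A., Bezrukavnikov, R. and Mirkovi\'c, I.: Tilting exercises, Mosc. Math. J. \textbf{4}, 547--557 (2004)

\bibitem{BY}
Bezrukavnikov, R. and Yun, Z.: On Koszul duality for Kac-Moody groups, Represent. Theory \textbf{17}, 1--98 (2013)

\bibitem{C1}
Campbell, J.: The big projective module as a nearby cycles sheaf, Selecta Math. (N.S.) \textbf{23} (2017); arXiv:1412.0174

\bibitem{C2}
Campbell, J.: Nearby cycles of Whittaker sheaves on Drinfeld's compactification, Compos. Math. \textbf{154} (2018); arXiv:1702.04375

\bibitem{CY}
Chen, T.-H. and Yom Din, A.: A formula for the geometric Jacquet functor and its character sheaf analogue, Geom. Funct. Anal. \textbf{27} (2017); arXiv:1507.00606

\bibitem{ENV}
Emerton, M., Nadler, D. and Vilonen, K.: A geometric Jacquet functor, Duke Math. J. \textbf{125}, 267--278 (2004)

\bibitem{FG}
Frenkel, E. and Gaitsgory, D.: Local geometric Langlands correspondence and affine Kac-Moody algebras, in Algebraic geometry and number theory, Progr. Math. \textbf{253}. Birkh\"auser, Boston (2006)

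\bibitem{HTT}
Hotta, R., Takeuchi, K. and Tanisaki, T.: $D$-modules, perverse sheaves, and representation theory, Progr. Math. \textbf{236}. Birkh\"auser, Boston (2008)

\end{thebibliography}

\end{document}
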